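\documentclass[pre,preprint]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Steady self-diffusion and Fick's law in a granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-diffusion is studied in a gas of inelastic hard spheres or disks in the homogeneous cooling state. The Boltzmann-Enskog equation is treated without approximations and for arbitrary inelasticity. It is proved that in every steady state, whatever the geometry and the boundary conditions, the density of labeled particles is harmonic and their flux obeys Fick's law, up to terms that are exponentially small in the distance to the boundary. In planar geometry, the whole distribution function approaches that of the uniform self-diffusion state. This establishes a conjecture of Brey and Ruiz-Montero. The distribution function of the uniform state is shown to exist, to be unique, and to be the limit of a sequence of polynomial approximations. Its exact high velocity behavior is derived and implies that it takes negative values, a feature previously attributed to the approximation employed. Finally, the relabeling boundary conditions used in simulations are shown to lead to a unique steady state, whose dependence on the system size is obtained with exponential accuracy.
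\end{abstract}

\maketitle

\section{Introduction}
\label{s1}
Kinetic theory provides the usual basis for the macroscopic description of granular gases \cite{Go03,ByP04}. Since collisions dissipate energy, the role of equilibrium is played by the homogeneous cooling state (HCS), whose velocity distribution is not known in closed form. For this reason, transport equations are commonly derived by combining an expansion in the gradients with a truncated expansion in the velocities, with no estimate of the error of either.

The simplest process for which this procedure can be examined is self-diffusion. The diffusion coefficient in the HCS has been evaluated in the first \cite{BRCyG00} and second \cite{GyM04} Sonine approximations, from linear response theory \cite{DByL02}, and by an approximate resummation of a random walk series \cite{YGyG26}. These studies concern the Navier-Stokes order. Brey and Ruiz-Montero \cite{ByR13b}, extending their work on elastic gases \cite{ByR13a}, identified a uniform self-diffusion state in which the density of labeled particles is linear and Fick's law holds for any value of the gradient. They reduced its description to an equation in velocity space, which they solved by treating the velocity as an approximate eigenfunction of the kinetic operator. The resulting distribution is negative at large velocities, and this was ascribed to the approximation. On the basis of their simulations, they also conjectured that every state with a steady one-dimensional density profile is linear and obeys Fick's law, whatever the boundary conditions.

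In this paper, these questions will be answered for every coefficient of normal restitution $0<\alpha<1$. The conjecture will be proved, up to boundary layers that decay exponentially, and it will be extended to arbitrary geometry: in a steady state there is no correction to Fick's law at any order in the gradients. The results are given by Eqs.\ (\ref{4.10}) and (\ref{4.12}). The exact distribution of the uniform state will be constructed, and the expression of Ref.\ \cite{ByR13b} will appear as the first member of a convergent sequence. The negative values, however, will be shown to belong to the exact solution. Finally, the boundary value problem simulated in Ref.\ \cite{ByR13b} will be analyzed.

Related results are known for simpler collision models. Exponential boundary layers and extrapolation lengths are classical in neutron transport \cite{CyZ67,BSyS84} and in elastic gases \cite{BCyN86}. Exponentially small deviations from diffusive behavior have recently been obtained from analyticity in the wave vector, both for elastic scattering \cite{Ga26} and for a model in which the density obeys a closed integral equation \cite{In26}. The same idea will be used here. For inelastic collisions, Fick's law has been derived in the diffusive limit by Lods, Mouhot, and Toscani \cite{LMyT08} in the case of a Maxwellian bath, for which the kinetic operator is self-adjoint. Models without detailed balance, but with bounded collision frequency, are treated in Ref.\ \cite{DGyP00}. In the HCS there is no detailed balance, the collision frequency is unbounded, the reference distribution is not explicit, and cooling adds a velocity derivative to the operator. These difficulties will be handled by following the particles backwards in time, and proving that the rate of collisions along such trajectories is bounded.

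The plan of the paper is the following. In Sec.\ \ref{s2}, the kinetic equation for labeled particles is presented together with its basic properties. The uniform state is constructed in Sec.\ \ref{s3}, general steady states are analyzed in Sec.\ \ref{s4}, and the relabeling boundary conditions are considered in Sec.\ \ref{s5}. Section \ref{s6} summarizes the results and discusses their scope. The more technical derivations are given in four appendices.

\section{The Enskog equation for labeled particles in the homogeneous cooling state}
\label{s2}
Consider smooth hard spheres ($d=3$) or disks ($d=2$) of mass $m$ and diameter $\sigma$, with a constant coefficient of normal restitution $0<\alpha<1$. In the HCS, the number density $n$ is uniform, the temperature obeys $\partial_t T=-\zeta T$, and the one-particle distribution function is
\begin{equation}
\label{2.1}
f_H({\bm v},t)=n v_0^{-d}\phi(c),\qquad {\bm c}=\frac{\bm v}{v_0},\qquad v_0=\left(\frac{2T}{m}\right)^{1/2}.
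\end{equation}
The notation $\langle h\rangle\equiv\int d{\bm c}\,\phi h$ will be used, so that $\langle 1\rangle=1$ and $\langle c_z^2\rangle=1/2$. Besides the fact that $f_H$ solves the Enskog equation, it will only be needed that $\phi$ is isotropic, smooth, strictly positive, and bounded by some decreasing exponential of $c$. For spheres, the existence of such a solution for every $0<\alpha<1$ is Theorem 1.1 of Mischler and Mouhot \cite{MyM06}. That theorem does not cover disks, for which these properties are taken here as the definition of the HCS. Uniqueness of $\phi$ is not required. Throughout the paper, $C$ and $\kappa$ denote positive constants depending only on $d$, $\alpha$, and $\phi$, whose values can change from one expression to another.

Let $g_e$ be the pair correlation function at contact and $\ell\equiv(n g_e\sigma^{d-1})^{-1}$. Dimensionless position, time, and cooling rate are defined by
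\begin{equation}
\label{2.2}
{\bm x}=\frac{\bm r}{\ell},\qquad ds=\frac{v_0\,dt}{\ell},\qquad \gamma=\frac{\zeta\ell}{2v_0},
\end{equation}
where $\gamma$ is a positive constant. A collision along the unit vector $\widehat{\bm\sigma}$, with a partner whose velocity component in that direction is $y$, changes ${\bm c}$ into
\begin{equation}
\label{2.3}
{\bm c}'={\bm c}-\beta({\bm c}\cdot\widehat{\bm\sigma}-y)\widehat{\bm\sigma},\qquad \beta\equiv\frac{1+\alpha}{2}.
\end{equation}
It occurs at the rate $({\bm c}\cdot\widehat{\bm\sigma}-y)_+\varphi(y)\,dy\,d\widehat{\bm\sigma}$, where $\varphi$ is the marginal of $\phi$ for one Cartesian component and the subscript denotes the positive part. Writing ${\bm c}-{\bm c}'=R\widehat{\bm\sigma}$, the rate of transitions per unit volume of ${\bm c}'$ is
\begin{equation}
\label{2.4}
W({\bm c},{\bm c}')=\beta^{-2}R^{2-d}\,\varphi({\bm c}\cdot\widehat{\bm\sigma}-R/\beta).
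\end{equation}
The collision frequency is $\nu(c)=\int d{\bm c}'\,W=\nu_\infty\int d{\bm c}_2\,\phi(c_2)|{\bm c}-{\bm c}_2|$, with $\nu_\infty=\pi^{(d-1)/2}/\Gamma[(d+1)/2]$. By convexity and the Schwarz inequality,
\begin{equation}
\label{2.5}
\nu(c)\geq\nu(0)>0,\qquad \nu_\infty c\leq\nu(c)\leq\nu_\infty(c^2+d/2)^{1/2}.
\end{equation}
The backward transition rate and collision frequency are defined as
\begin{equation}
\label{2.6}
W^*({\bm c},{\bm c}')\equiv\frac{\phi(c')W({\bm c}',{\bm c})}{\phi(c)},\qquad \nu^*(c)\equiv\int d{\bm c}'\,W^*({\bm c},{\bm c}').
\end{equation}
In terms of them, the Enskog equation for the HCS reads
\begin{equation}
\label{2.7}
\gamma\frac{\partial}{\partial{\bm c}}\cdot({\bm c}\phi)=(\nu^*-\nu)\phi .
\end{equation}

Suppose now that some particles are labeled. Since they collide with the whole gas, their distribution function obeys $(\partial_t+{\bm v}\cdot\partial_{\bm r})f_l=g_eJ_B[f_l,f_H]$ at any concentration, $J_B$ being the inelastic Boltzmann operator \cite{ByR13b}. Setting $f_l=f_H\,u({\bm x},{\bm c},s)$ and using Eq.\ (\ref{2.7}), this becomes
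\begin{equation}
\label{2.8}
\frac{\partial u}{\partial s}+{\bm c}\cdot{\bm\nabla}u={\cal B}u,
\end{equation}
where ${\bm\nabla}\equiv\partial/\partial{\bm x}$ and
\begin{equation}
\label{2.9}
{\cal B}h\equiv-\gamma{\bm c}\cdot\frac{\partial h}{\partial{\bm c}}+\int d{\bm c}'\,W^*({\bm c},{\bm c}')\left[h({\bm c}')-h({\bm c})\right].
\end{equation}
Derivatives are understood in the weak sense. A solution is physical if $0\leq u\leq1$. The fraction of labeled particles is $\rho=\langle u\rangle$, and their flux in units of $nv_0$ is ${\bm j}=\langle{\bm c}u\rangle$. A state will be called steady if $u$ does not depend on $s$. The adjoint of ${\cal B}$ with respect to the weight $\phi$ is
\begin{equation}
\label{2.10}
{\cal B}^+h=\gamma{\bm c}\cdot\frac{\partial h}{\partial{\bm c}}+\int d{\bm c}'\,W({\bm c},{\bm c}')\left[h({\bm c}')-h({\bm c})\right].
\end{equation}

In an elastic gas at equilibrium it is $\nu^*=\nu$, which grows linearly with the speed. The HCS behaves differently. It is shown in Appendix \ref{aA} that
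\begin{equation}
\label{2.11}
\nu^*(c)\leq C,\qquad \int d{\bm c}'\,W^*({\bm c},{\bm c}')|{\bm c}'-{\bm c}|\leq C(1+c)^{1/2}.
\end{equation}
To state the consequences, let ${\cal H}_\pm$ be the Hilbert spaces with norms $\|h\|_\pm=\langle\nu^{\pm1}|h|^2\rangle^{1/2}$. Let ${\cal X}$ be the space with norm $\|h\|_{\cal X}=\|h\|_++\|{\bm c}\cdot\partial h/\partial{\bm c}\|_-$. For $h$ in ${\cal X}$ it is $\langle{\cal B}h\rangle=0$ and
\begin{equation}
\label{2.12}
-{\rm Re}\,\langle\overline{h}{\cal B}h\rangle={\cal E}(h)\equiv\frac12\int d{\bm c}\int d{\bm c}'\,\phi(c)W({\bm c},{\bm c}')|h({\bm c}')-h({\bm c})|^2,
\end{equation}
the bar denoting complex conjugation. Moreover, there is a constant $\delta>0$ such that, for all $h$ in ${\cal H}_+$,
\begin{equation}
\label{2.13}
{\cal E}(h)\geq\delta\,\|h-\langle h\rangle\|_+^2 .
\end{equation}
Finally, for a complex vector ${\bm k}$, define
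\begin{equation}
\label{2.14}
{\cal M}_{\bm k}h\equiv i{\bm k}\cdot{\bm c}\,h-{\cal B}h+\langle h\rangle .
\end{equation}
There is $\kappa_0>0$ such that, in the whole strip $|{\rm Im}\,{\bm k}|\leq\kappa_0$, this operator is an isomorphism from ${\cal X}$ onto ${\cal H}_-$, its inverse is analytic in ${\bm k}$, and
\begin{equation}
\label{2.15}
\|h\|_+^2\leq C\,{\rm Re}\,\langle\overline{h}{\cal M}_{\bm k}h\rangle,\qquad \|{\cal M}_{\bm k}^{-1}h\|_+\leq C\|h\|_- .
\end{equation}
These properties are derived in Appendix \ref{aB}.

\section{The uniform self-diffusion state}
\label{s3}
Let $z$ be a Cartesian component of ${\bm x}$. Following Ref.\ \cite{ByR13b}, consider steady solutions of the form $u=\rho(z)+\chi({\bm c})$, with $\langle\chi\rangle=0$. It will only be required that the integrals defining the density and the flux converge, i.e., that $\langle\nu|\chi|\rangle<\infty$. Equation (\ref{2.8}) gives $c_z\,d\rho/dz={\cal B}\chi$, so that $\rho=az+b$. Define the vector
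\begin{equation}
\label{3.1}
{\bm\psi}\equiv{\cal M}_0^{-1}{\bm c}.
\end{equation}
Averaging ${\cal M}_0{\bm\psi}={\bm c}$ gives $\langle{\bm\psi}\rangle=0$, and hence ${\cal B}{\bm\psi}=-{\bm c}$. Because ${\cal B}$ is invariant under rotations and reflections, ${\bm\psi}$ is ${\bm c}$ times a function of $c$. Therefore,
\begin{equation}
\label{3.2}
u_{a,b}(z,{\bm c})=b+a\left[z-\psi_z({\bm c})\right]
\end{equation}
is an exact solution. Its flux is
\begin{equation}
\label{3.3}
j_z=-Da,\qquad D\equiv\langle c_z\psi_z\rangle={\cal E}(\psi_z),
\end{equation}
and $0<D<\infty$ by Eq.\ (\ref{2.13}). In the original units, the self-diffusion coefficient is $\ell v_0(t)D$.

There is no other solution of the assumed form. The difference $h$ between two of them with the same $a$ and $b$ satisfies ${\cal B}h=0$ and $\langle\nu|h|\rangle<\infty$. For any constant $M$, Eq.\ (\ref{2.9}) shows that ${\cal B}\min(h,M)\leq0$. This quantity has zero average (see Appendix \ref{aB}), so it vanishes. Repeating the truncation from below gives a bounded solution, which belongs to ${\cal X}$ and is constant by Eqs.\ (\ref{2.12}) and (\ref{2.13}). As the truncation levels are arbitrary, $h=\langle h\rangle=0$.

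The function ${\bm\psi}$ can be approximated systematically, using $\phi$ as the weight function as in the modified Sonine method \cite{GSyM07}. Let ${\bm\psi}^{(r)}$ be the vector polynomial of degree at most $2r+1$ such that $\langle P{\cal M}_0{\bm\psi}^{(r)}\rangle=\langle P{\bm c}\rangle$ for all polynomials $P$ of degree at most $2r+1$. This linear system has a unique solution because of Eq.\ (\ref{2.15}). For any such $P$, the same equation yields the standard Galerkin estimate
\begin{equation}
\label{3.4}
\|\psi_z^{(r)}-P\|_+^2\leq C\langle(\psi_z^{(r)}-P){\cal M}_0(\psi_z-P)\rangle\leq C\|\psi_z^{(r)}-P\|_+\|\psi_z-P\|_{\cal X}.
\end{equation}
Polynomials are dense in ${\cal X}$, as shown in Appendix \ref{aB}. Consequently, for every $\alpha$,
\begin{equation}
\label{3.5}
\lim_{r\to\infty}\|\psi_z^{(r)}-\psi_z\|_+=0,\qquad \lim_{r\to\infty}\langle c_z\psi_z^{(r)}\rangle=D.
\end{equation}
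To identify the first member of the sequence, let $I=\langle\int d\widehat{\bm\sigma}\int dy\,\varphi(y)({\bm c}\cdot\widehat{\bm\sigma}-y)_+^3\rangle$. Then ${\cal E}(c_z)=\beta^2I/2d$, while the energy balance of the HCS reads $\gamma d=\beta(1-\beta)I$. It follows that
\begin{equation}
\label{3.6}
\psi_z^{(0)}=\frac{c_z}{2{\cal E}(c_z)}=\frac{1-\alpha}{1+\alpha}\,\frac{c_z}{\gamma},
\end{equation}
which is the approximation of Ref.\ \cite{ByR13b}.

The convergence in Eq.\ (\ref{3.5}) is in the mean, and gives no information about large velocities. The behavior there is derived in Appendix \ref{aC}, with the result
\begin{equation}
\label{3.7}
\left|\psi_z({\bm c})-\frac{c_z}{\gamma}\right|\leq C(1+c)^{1/2}.
\end{equation}
Thus the exact solution also grows linearly, and its asymptotic slope exceeds that of Eq.\ (\ref{3.6}) by the factor $(1+\alpha)/(1-\alpha)$. If $a\neq0$, the function $u_{a,b}$ takes negative values at every position. Together with uniqueness, this proves that no nonnegative distribution of the form $f_H[\rho(z)+\chi({\bm c})]$ describes a state with a density gradient.

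Equation (\ref{3.7}) has a simple interpretation. In the original units, the length $c_z/\gamma$ is $2v_z/\zeta(t)$. By Haff's law, $2/\zeta(t)$ is the time elapsed since the extrapolated temperature was infinite. To leading order, a very fast particle behaves as if it had flown freely since that instant, and it carries the value of the density profile at its point of departure. For large enough speed, this point lies where the extrapolated linear profile is negative. In an actual system the particle comes from a boundary instead, and the relevance of Eq.\ (\ref{3.2}) has to be established by studying physical solutions.

\section{General steady states}
\label{s4}
The analysis will be based on the functions
\begin{equation}
\label{4.1}
e_{\bm k}\equiv{\cal M}_{\bm k}^{-1}1=1-i{\bm k}\cdot{\bm\psi}+O(|{\bm k}|^2),\qquad g({\bm k})\equiv\langle e_{\bm k}\rangle,
\end{equation}
which are analytic and bounded in the strip $|{\rm Im}\,{\bm k}|\leq\kappa_0$. For real ${\bm k}$, symmetry implies that $\langle{\bm c}e_{\bm k}\rangle$ is parallel to ${\bm k}$. Averaging ${\cal M}_{\bm k}e_{\bm k}=1$, one can write
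\begin{equation}
\label{4.2}
\langle{\bm c}e_{\bm k}\rangle=-i{\bm k}{\cal D}({\bm k}),\qquad 1-g({\bm k})=k^2{\cal D}({\bm k}),
\end{equation}
where $k^2\equiv{\bm k}\cdot{\bm k}$. For real ${\bm k}$ the function ${\cal D}$ is real and isotropic, and along any axis it is even and analytic. Near the origin it is therefore a convergent power series in $k^2$, with ${\cal D}(0)=D$. Choose $k_1>0$ such that this series converges and $|{\cal D}|\geq D/2$ for all complex $|{\bm k}|\leq2k_1$.

Next it will be shown that $1-g$ stays away from zero for real ${\bm k}$ with $|{\bm k}|\geq k_1$. Let $c_\parallel$ be the component of ${\bm c}$ along ${\bm k}$. Multiplication of ${\cal M}_{\bm k}e_{\bm k}=1$ by $\overline{e}_{\bm k}$ and by $c_\parallel$, followed by averaging, gives
\begin{equation}
\label{4.3}
{\cal E}(e_{\bm k})+|g|^2={\rm Re}\,g,\qquad \frac{i|{\bm k}|}{2}\,g=\left\langle(e_{\bm k}-g)\left({\cal B}^+c_\parallel-i|{\bm k}|c_\parallel^2\right)\right\rangle .
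\end{equation}
The second relation and Eq.\ (\ref{2.13}) imply $|g|^2\leq C{\cal E}(e_{\bm k})$. Then the first one yields $|g|\leq C/(1+C)<1$. By Cauchy's estimate, the gradient of $g$ is bounded for $|{\rm Im}\,{\bm k}|\leq\kappa_0/2$. Hence there is $0<\kappa_1\leq\min(\kappa_0,k_1)/2$ such that $|1-g|$ has a positive lower bound in the region $|{\rm Re}\,{\bm k}|\geq k_1$, $|{\rm Im}\,{\bm k}|\leq\kappa_1$. In this region it is also $|k^2|\geq|{\bm k}|^2/2$. It is concluded that ${\cal D}$ is analytic in the strip $|{\rm Im}\,{\bm k}|\leq\kappa_1$, with $|{\cal D}|\leq C/(1+|{\bm k}|^2)$, and that
\begin{equation}
\label{4.4}
Q({\bm k})\equiv\frac{1-{\cal D}({\bm k})/D}{1-g({\bm k})}
\end{equation}
is analytic and bounded in the same strip. Isotropy is essential here. The denominator vanishes on the complex cone $k^2=0$, but the numerator also contains a factor $k^2$.

Multiplication in Fourier space by a function that is analytic and bounded in this strip, possibly with operator values, is an almost local operation. Suppose that it transforms a function $S({\bm x})$ of compact support into $Y({\bm x})$. Shifting the contour and using Parseval's identity gives $\|e^{{\bm q}\cdot{\bm x}}Y\|_{L^2}\leq C\|e^{{\bm q}\cdot{\bm x}}S\|_{L^2}$ for real $|{\bm q}|\leq\kappa_1$. Choosing ${\bm q}$ along the line joining two unit cubes at a distance $\Lambda$, it is seen that the norm of the transformation from one cube to the other is at most $Ce^{-\kappa_1\Lambda}$. Summation over a lattice of cubes by means of Young's inequality leads to
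\begin{equation}
\label{4.5}
\|Y\|_{L^2(E)}\leq Ce^{-\kappa\Lambda}\|S\|_{L^2},
\end{equation}
for any set $E$ whose distance to the support of $S$ is at least $\Lambda$.

Consider now any steady solution $0\leq u\leq1$ of Eq.\ (\ref{2.8}) in a bounded open set $\Omega$, of volume $|\Omega|$ and diameter $L$. Nothing is assumed about the shape of the boundary or about the way in which labels are assigned there. Let $\Omega_\Lambda$ be the set of points of $\Omega$ at a distance larger than $\Lambda\geq1$ from the boundary. Take a smooth function $0\leq\theta({\bm x})\leq1$ with support in $\Omega$, equal to unity on $\Omega_1$, and such that $|{\bm\nabla}\theta|\leq C$. Then $w\equiv\theta u$ satisfies, in the whole space,
\begin{equation}
\label{4.6}
({\bm c}\cdot{\bm\nabla}-{\cal B})w=S\equiv u\,{\bm c}\cdot{\bm\nabla}\theta,\qquad \int d{\bm x}\,\|S\|_-^2\leq C|\Omega|.
\end{equation}
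The source vanishes on $\Omega_1$. The spatial Fourier transform $\widetilde{w}$ is a bounded function of ${\bm c}$, and Eq.\ (\ref{4.6}) shows that it belongs to ${\cal X}$ and obeys ${\cal M}_{\bm k}\widetilde{w}=\langle\widetilde{w}\rangle+\widetilde{S}$. With $\widetilde{Y}\equiv{\cal M}_{\bm k}^{-1}\widetilde{S}$, it follows that
\begin{equation}
\label{4.7}
\widetilde{w}=\langle\widetilde{w}\rangle e_{\bm k}+\widetilde{Y},\qquad (1-g)\langle\widetilde{w}\rangle=\langle\widetilde{Y}\rangle .
\end{equation}
Define a smoothed density $N_0({\bm x})$ by $\widetilde{N}_0={\cal D}\langle\widetilde{w}\rangle/D$. It has square integrable derivatives because of the decay of ${\cal D}$. From Eqs.\ (\ref{4.2}) and (\ref{4.7}),
\begin{equation}
\label{4.8}
\langle\widetilde{w}\rangle-\widetilde{N}_0=Q\langle\widetilde{Y}\rangle,\qquad \langle{\bm c}\widetilde{w}\rangle+i{\bm k}D\widetilde{N}_0=\langle{\bm c}\widetilde{Y}\rangle .
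\end{equation}
Both right hand sides are obtained from $\widetilde{S}$ by bounded analytic multipliers. Then Eq.\ (\ref{4.5}) gives
\begin{equation}
\label{4.9}
\|\rho-N_0\|_{L^2(\Omega_\Lambda)}+\|{\bm j}+D{\bm\nabla}N_0\|_{L^2(\Omega_\Lambda)}\leq C|\Omega|^{1/2}e^{-\kappa\Lambda}.
\end{equation}

Decompose $N_0=N+N_1$ on $\Omega_\Lambda$, where $N$ is harmonic and $N_1$ vanishes on the boundary, in the sense of the Sobolev space $H_0^1(\Omega_\Lambda)$. Since ${\bm\nabla}\cdot{\bm j}=0$, the fields ${\bm j}+D{\bm\nabla}N$ and $D{\bm\nabla}N_1$ are orthogonal in $L^2(\Omega_\Lambda)$. Each of them is therefore bounded in norm by their sum, ${\bm j}+D{\bm\nabla}N_0$. Also, $\|N_1\|_{L^2}\leq L\|{\bm\nabla}N_1\|_{L^2}$ by the Poincar\'e inequality. The main result of the paper follows. For every physical steady state in $\Omega$ and every $\Lambda\geq1$, there is a function $N$ with $\nabla^2N=0$ in $\Omega_\Lambda$, such that
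\begin{equation}
\label{4.10}
\frac1L\,\|\rho-N\|_{L^2(\Omega_\Lambda)}+\|{\bm j}+D{\bm\nabla}N\|_{L^2(\Omega_\Lambda)}\leq C|\Omega|^{1/2}e^{-\kappa\Lambda}.
\end{equation}
The constants are independent of the domain and of the state, and $D$ is the coefficient of the uniform state. When $\Lambda$ is a fixed fraction of $L$, the error is smaller than any power of the Knudsen number $1/L$.

In planar geometry, the conclusion extends to the distribution function itself. Let $u(z,{\bm c})$ be a physical steady solution for $0<z<L$. The above construction applies with a Fourier transform in $z$ only, and now $\int dz\,\|S\|_-^2\leq C$. Equation (\ref{4.7}) gives
\begin{equation}
\label{4.11}
\widetilde{w}-(1-ik\psi_z)\widetilde{N}_0=\frac{e_k-(1-ik\psi_z){\cal D}/D}{1-g}\,\langle\widetilde{Y}\rangle+\widetilde{Y}.
\end{equation}
The numerator is bounded in ${\cal H}_+$ and is of order $k^2$ at the origin, so the fraction is analytic and bounded in the strip. Hence $u-N_0+\psi_z\,dN_0/dz$ and $j_z+D\,dN_0/dz$ have norms at most $Ce^{-\kappa\min(z,L-z)}$ on the layer $(z-1,z+1)$, for $2\leq z\leq L-2$. The flux $j_z$ is uniform. Set $a=-j_z/D$, and choose $b$ so that $N_0=az+b$ at $z=L/2$. Integration of $dN_0/dz-a$ from the center produces a geometric series, and shows that $N_0-az-b$ obeys the same bound. Therefore, for $2\leq z\leq L-2$,
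\begin{equation}
\label{4.12}
\left[\int_{z-1}^{z+1}dz'\,\|u(z')-u_{a,b}(z')\|_+^2\right]^{1/2}\leq Ce^{-\kappa\min(z,L-z)},\qquad j_z=-Da .
\end{equation}
Every planar steady state thus coincides with a uniform self-diffusion state, apart from exponentially decaying boundary layers. The estimate carries over to the density and, by the Schwarz inequality, to each velocity moment.

The conjecture of Ref.\ \cite{ByR13b} only requires the density to be steady. This case reduces to the previous one. Let $u$ be a physical solution for all $s>0$, with $\rho$ independent of $s$. The averages of $u$ over increasingly long time intervals have a weakly convergent subsequence. Its limit $u_\infty$ is a physical steady solution with the same density. The difference $h=u-u_\infty$ has $\langle h\rangle=0$, and has a bounded derivative along the characteristics of Eq.\ (\ref{2.8}). Then
\begin{equation}
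\label{4.13}
\frac{\partial\langle h^2\rangle}{\partial s}+{\bm\nabla}\cdot\langle{\bm c}h^2\rangle=-2{\cal E}(h)\leq-2\delta\|h\|_+^2 .
\end{equation}
For ${\bm x}_0$ in $\Omega_\Lambda$, let $F(s)=\int d{\bm x}\,\theta\,e^{-\delta\nu_\infty|{\bm x}-{\bm x}_0|}\langle h^2\rangle$. Equations (\ref{2.5}) and (\ref{4.13}) give $dF/ds\leq-\delta\nu(0)F+Ce^{-\kappa\Lambda}$, the last term coming from ${\bm\nabla}\theta$. Hence $F\leq C(e^{-\kappa s}+e^{-\kappa\Lambda})$. After an exponential transient, $u$ agrees with $u_\infty$ in the bulk with exponential accuracy, even if the boundary conditions depend on time. The argument is the same in planar geometry.

\section{The relabeling boundary conditions}
\label{s5}
In the simulations of Ref.\ \cite{ByR13b}, which follow a method of Erpenbeck and Wood \cite{EyW77}, the gas is periodic in $z$ and labels are reassigned when a particle crosses the boundary. Particles entering at $z=0$ are labeled with probability $p$, and those entering at $z=L$ with probability $q$. Thus
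\begin{equation}
\label{5.1}
u(0,{\bm c},s)=p\quad(c_z>0),\qquad u(L,{\bm c},s)=q\quad(c_z<0).
\end{equation}
Here Eq.\ (\ref{2.8}) is understood in its integrated form along the characteristics.

Introduce a random backward trajectory starting at $(z,{\bm c})$. Its velocity jumps with the rate $W^*$, and between jumps $dz/ds=-c_z$ and $d{\bm c}/ds=-\gamma{\bm c}$. Because $\nu^*$ is bounded, iteration of the integrated equation converges. It expresses any bounded solution $u(z,{\bm c},s)$ as an average over trajectories of duration $s$. A trajectory contributes $p$ if it first leaves the system through $z=0$, it contributes $q$ if it does so through $z=L$, and otherwise it contributes the initial value of $u$ at its end point.

With probability one, the trajectory eventually leaves the system. It is shown in Appendix \ref{aC} that $V\equiv(1+c^2)^{1/4}$ satisfies ${\cal B}V\leq C-\gamma V/2$, so the mean value of $V$ along the trajectory is bounded in time. By Fatou's lemma, almost every trajectory has its velocity in some bounded set at infinitely many integer times. From any such set, the probability of leaving within two units of time has a positive lower bound. Indeed, it suffices to jump during the first unit to a velocity with $c_z(1-e^{-\gamma})/\gamma>L$, and not to jump again. The claim then follows from the conditional Borel-Cantelli lemma.

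As a consequence, every bounded solution converges pointwise as $s\to\infty$ to
\begin{equation}
\label{5.2}
u=p+(q-p)U_L(z,{\bm c}),
\end{equation}
where $U_L$ is the probability of leaving through $z=L$. This function is a steady solution by the Markov property. It is physical, and it is the only bounded steady solution. It obeys Eq.\ (\ref{4.12}), and it remains to determine $a$ and $b$. In Appendix \ref{aD} it is proved that there is a constant $z_0$, independent of $L$, $p$, and $q$, such that for large $L$
\begin{equation}
\label{5.3}
az+b=p+(q-p)\left[\frac{z+z_0}{L+2z_0}+O(e^{-\kappa L})\right]
\end{equation}
uniformly in $0\leq z\leq L$, and
\begin{equation}
\label{5.4}
j_z=(p-q)\left[\frac{D}{L+2z_0}+O(e^{-\kappa L})\right].
\end{equation}
It was noticed in Ref.\ \cite{ByR13b} that the measured gradient differs from the nominal value $(q-p)/L$. According to Eq.\ (\ref{5.3}), a single extrapolation length describes the difference to all orders in $1/L$.

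This state also shows that the exponential form of the bound (\ref{4.12}) cannot be improved. Take $p=0$ and $q=1$. By Eqs.\ (\ref{3.7}) and (\ref{5.3}), there is a constant $K$ such that, for large $L$, it is $u_{a,b}\leq-1$ in the central layer whenever $c_z\geq c/2$ and $c\geq KL$. On the other hand, $u\geq0$, and $\phi$ has an exponential lower bound by Eq.\ (\ref{a.3}). Hence the left hand side of Eq.\ (\ref{4.12}) at $z=L/2$ is at least $e^{-CL}$.

\section{Summary}
\label{s6}
The steady self-diffusion states of a granular gas in the HCS have been characterized within the Boltzmann-Enskog theory, for arbitrary inelasticity. In any geometry and for any boundary conditions, the density of labeled particles is harmonic and their flux obeys Fick's law, with errors that decay exponentially away from the boundary. In planar geometry, the distribution function approaches that of the uniform self-diffusion state. The latter has been shown to exist and to be unique, and both a convergent approximation scheme and the exact high velocity behavior have been obtained.

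The following remarks delimit the scope of these results:

1. The absence of corrections to Fick's law is a property of steady states. The higher order terms of the gradient expansion are contained in ${\cal D}({\bm k})$, and it is not claimed that their coefficients vanish. They do not contribute because all of them involve the Laplacian of the density.

2. The negative values of the exact solution (\ref{3.2}) do not conflict with the agreement between theory and simulations reported in Ref.\ \cite{ByR13b}. In the middle of a large system they occur at speeds of order $L$, which have exponentially small weight. They do imply that no boundary condition can produce the uniform state exactly.

3. The constants $C$, $\kappa$, and $z_0$ have not been evaluated, and no new numerical value of $D$ has been given. Nor is it claimed that the estimates are uniform in the limit $\alpha\to1$.

4. The gas as a whole has been taken to be in the HCS. This is a solution of the Enskog equation for any size, but it is unstable in large systems \cite{GyZ93}. The results do not describe the diffusion of labels after the instability has developed. For disks, they also rest on the existence of the HCS with the properties listed in Sec.\ \ref{s2}.

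A natural extension is to impurities that differ mechanically from the gas. The derivation of Eq.\ (\ref{2.11}) uses that labeled particles and their collision partners have the same velocity distribution, and it remains to be seen for which masses and sizes a similar bound holds.

\appendix

\section{Bounds for the backward collision rate}
\label{aA}
Let $A\equiv\nu_\infty/\gamma$, which is the decay rate of $\phi$ predicted in Refs.\ \cite{EyP97,vNyE98}. As an auxiliary step, it will be shown that $\mu_0\equiv\sup\{\mu:\langle e^{\mu c}\rangle<\infty\}$ is at least $A$, by a Lyapunov function argument of standard type \cite{MyT93}. It is known that $\mu_0>0$. Take $0<\mu<\min(A,\mu_0/\beta)$ and $G=e^{\mu c}$. Then
\begin{equation}
\label{a.1}
\frac{1}{cG(c)}\int d{\bm c}'\,W({\bm c},{\bm c}')G(c')=\int d\widehat{\bm\sigma}\int dy\,\varphi(y)\frac{({\bm c}\cdot\widehat{\bm\sigma}-y)_+}{c}\,e^{\mu(c'-c)}.
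\end{equation}
By Eq.\ (\ref{2.3}), a collision increases the speed by at most $\beta|y|$. For $c\geq1$, the integrand is thus dominated by the integrable function $\varphi(y)(1+|y|)e^{\mu\beta|y|}$. When $c\to\infty$ in a fixed direction not orthogonal to $\widehat{\bm\sigma}$, it is $c'-c\to-\infty$. Hence the expression (\ref{a.1}) tends to zero. Since $\gamma\mu<\nu_\infty$, it follows that ${\cal B}^+G\leq C_\mu-G$ for some constant $C_\mu$.

Equation (\ref{2.7}) implies $\langle{\cal B}^+G_M\rangle=0$ for $G_M=\min(G,M)$, because $G_M-M$ has compact support. Moreover, ${\cal B}^+G_M\leq{\cal B}^+G$ where $G<M$, and ${\cal B}^+G_M\leq0$ where $G>M$. Therefore $\int_{G<M}d{\bm c}\,\phi G\leq C_\mu$ for all $M$, and $\langle G\rangle<\infty$. This shows that $\mu_0\geq\min(A,\mu_0/\beta)$. As $\beta<1$, it must be $\mu_0\geq A$.

Equation (\ref{2.7}) can be written as
\begin{equation}
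\label{a.2}
\frac{d\ln\phi}{dc}=\frac{\nu^*-\nu}{\gamma c}-\frac{d}{c}.
\end{equation}
Fix $\eta>0$ so small that $\mu_1\equiv\beta(A+2\eta)+\eta<A$. In particular, $\eta<A/2$. From $\nu^*\geq0$, Eq.\ (\ref{2.5}), and the positivity of $\phi$ on bounded sets,
\begin{equation}
\label{a.3}
\phi(c')\leq Ce^{(A+\eta)(c-c')}\phi(c),\qquad c'\leq c .
\end{equation}
Integration over $c'<c<c'+1$ converts the exponential moments into pointwise bounds, so that $\phi(c)e^{\mu c}$ is bounded for every $\mu<A$. Taking $\mu>\mu_1$ and integrating over the other components gives $\varphi(y)\leq Ce^{-\mu_1|y|}$. Also, $\Psi(c)\equiv e^{Ac/2}\phi(c)$ tends to zero, so that
\begin{equation}
\label{a.4}
\Theta(c)\equiv\sup_{c'\geq c}\frac{\Psi(c')}{\Psi(c)}\geq1
\end{equation}
is bounded on bounded sets.

Now let ${\bm c}'={\bm c}+R\widehat{\bm\sigma}$ be a velocity before the collision. By Eqs.\ (\ref{2.4}) and (\ref{2.6}), the integrals in Eq.\ (\ref{2.11}) are, for $i=0,1$,
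\begin{equation}
\label{a.5}
I_i(c)=\beta^{-2}\int d\widehat{\bm\sigma}\int_0^\infty dR\,R^{1+i}\varphi(y)\frac{\phi(c')}{\phi(c)},\qquad y={\bm c}\cdot\widehat{\bm\sigma}-\epsilon R,
\end{equation}
where $\epsilon=\beta^{-1}-1$ lies between $0$ and $1$. They are bounded for $c\leq1$, because $\varphi$ is bounded and $\phi(c')$ decays exponentially. Suppose $c\geq1$, and let $\xi=|c'-c|$ be the change in speed. Then
\begin{equation}
\label{a.6}
\varphi(y)\frac{\phi(c')}{\phi(c)}\leq C\,\Theta(c)\,e^{-\eta(|y|+\xi)}.
\end{equation}
For $c'\geq c$ this follows from Eq.\ (\ref{a.4}). For $c'<c$ it follows from Eq.\ (\ref{a.3}), the inequality $\xi\leq\beta|y|$, and the choice of $\mu_1$.

The identity $c'^2-c^2=(1+2\epsilon)R^2+2Ry$ gives $R^2\leq\xi(2c+\xi)+2R|y|$. Therefore $R\leq2|y|+\xi+(2c\xi)^{1/2}$, and $R/\sqrt{c}\leq2(|y|+\xi)+1/2$. Consequently,
\begin{equation}
\label{a.7}
e^{-\eta(|y|+\xi)}\leq C\left[e^{-\eta|y|/2}\,e^{-\eta R/(8\sqrt{c})}\right]e^{-\eta R/(8\sqrt{c})}.
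\end{equation}
The angular integral of the square bracket is at most $C/c$. For $R>c/2$ this is due to its second factor. For $R\leq c/2$, the directions with $|{\bm c}\cdot\widehat{\bm\sigma}|>3c/4$ have $|y|\geq c/4$, while on the remaining ones the solid angle corresponding to $dy$ is at most $C\,dy/c$. Integration over $R$ then yields
\begin{equation}
\label{a.8}
I_i(c)\leq C\,\Theta(c)\,c^{i/2},\qquad c\geq1 .
\end{equation}

It remains to bound $\Theta$. Since $I_0=\nu^*$, Eqs.\ (\ref{2.5}), (\ref{a.2}), and (\ref{a.8}) give
\begin{equation}
\label{a.9}
\frac{d\ln\Psi}{dc}\leq-\frac{A}{2}+\frac{C\,\Theta(c)}{c}.
\end{equation}
If $\Theta(c)>1$ for some $c\geq1$, the supremum in Eq.\ (\ref{a.4}) is attained at a point $c_1>c$. There $\Theta(c_1)=1$ and $d\Psi/dc=0$, so that $c_1\leq2C/A$. Hence $\Theta=1$ for all sufficiently large $c$, and Eq.\ (\ref{2.11}) follows.

\section{Inversion of the kinetic operator}
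\label{aB}
By Eq.\ (\ref{2.11}), ${\cal E}(h)\leq\langle(\nu+\nu^*)|h|^2\rangle\leq C\|h\|_+^2$. By the Schwarz inequality, the squared ${\cal H}_-$ norms of the integral terms in Eqs.\ (\ref{2.9}) and (\ref{2.10}) are at most $C{\cal E}(h)$. Thus these terms, as well as multiplication by ${\bm c}$, are bounded from ${\cal H}_+$ to ${\cal H}_-$. Smooth functions of compact support are dense in ${\cal X}$. To see it, first multiply by a cutoff function of $c/K$, on which the action of ${\bm c}\cdot\partial/\partial{\bm c}$ is bounded uniformly in $K$. Then mollify, using Friedrichs' lemma \cite{Fr44}.

The same cutoff and Eq.\ (\ref{2.7}) show that $\langle{\cal B}h\rangle=0$ whenever $\nu h$ and ${\cal B}h$ are integrable with weight $\phi$. For $h$ in ${\cal X}$ this applies also to $|h|^2$. Averaging the identity
\begin{equation}
\label{b.1}
{\cal B}|h|^2=2\,{\rm Re}\,(\overline{h}{\cal B}h)+\int d{\bm c}'\,W^*({\bm c},{\bm c}')|h({\bm c}')-h({\bm c})|^2
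\end{equation}
then gives Eq.\ (\ref{2.12}).

To derive Eq.\ (\ref{2.13}), integrate the inequality $|h({\bm c})|^2\leq2|h({\bm c}')|^2+2|h({\bm c}')-h({\bm c})|^2$ with weight $\phi W$. The result is $\|h\|_+^2\leq2\langle\nu^*|h|^2\rangle+4{\cal E}(h)$. Choose $K$ such that $\nu\geq4\nu^*$ for $c>K$. Then
\begin{equation}
\label{b.2}
\|h\|_+^2\leq C\int_{c\leq K}d{\bm c}\,\phi|h|^2+8{\cal E}(h).
\end{equation}
Apply this to $h-h_K$, where $h_K$ is the mean of $h$ on the ball $c\leq K$ with weight $\phi$. By Eq.\ (\ref{2.4}), $W$ has a positive lower bound when both of its arguments lie in the ball. The integral on the right hand side is therefore at most $C{\cal E}(h)$. Since $|\langle h\rangle-h_K|\leq C\|h-h_K\|_+$, Eq.\ (\ref{2.13}) is obtained.

From Eqs.\ (\ref{2.5}) and (\ref{2.12}),
\begin{equation}
\label{b.3}
{\rm Re}\,\langle\overline{h}{\cal M}_{\bm k}h\rangle\geq{\cal E}(h)+|\langle h\rangle|^2-\frac{|{\rm Im}\,{\bm k}|}{\nu_\infty}\|h\|_+^2 .
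\end{equation}
For small $\kappa_0$ this gives the first inequality in Eq.\ (\ref{2.15}), and hence $\|h\|_+\leq C\|{\cal M}_{\bm k}h\|_-$. Solving Eq.\ (\ref{2.14}) for the derivative term, it is also $\|h\|_{\cal X}\leq C(1+|{\bm k}|)\|{\cal M}_{\bm k}h\|_-$. Thus ${\cal M}_{\bm k}$ is injective and has closed range. Suppose that an element $h_1$ of ${\cal H}_+$, the dual of ${\cal H}_-$, satisfies $\langle h_1{\cal M}_{\bm k}h\rangle=0$ for all $h$ in ${\cal X}$. Then ${\cal B}^+h_1=i{\bm k}\cdot{\bm c}\,h_1+\langle h_1\rangle$ in the weak sense, so $h_1$ belongs to ${\cal X}$. Taking $h=\overline{h}_1$ gives $h_1=0$. Hence ${\cal M}_{\bm k}$ is an isomorphism, and its inverse is analytic because the operator depends linearly on ${\bm k}$.

Finally, consider the density of polynomials. Every continuous linear functional on ${\cal X}$ has the form $\langle h_1h\rangle+\langle h_2\,{\bm c}\cdot\partial h/\partial{\bm c}\rangle$, with $h_1$ in ${\cal H}_-$ and $h_2$ in ${\cal H}_+$. Because $\phi$ decays exponentially, its value on $h=e^{i{\bm q}\cdot{\bm c}}$ is analytic in a strip around real ${\bm q}$. If the functional vanishes on polynomials, all the derivatives of this function vanish at ${\bm q}=0$, and it is identically zero. By Fourier inversion, the functional vanishes on smooth functions of compact support, and therefore on ${\cal X}$. The Hahn-Banach theorem gives the result.

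\section{High velocity behavior of the distribution function}
\label{aC}
Let $h=\psi_z-c_z/\gamma$ and $V=(1+c^2)^{1/4}$, both of which belong to ${\cal X}$. Since ${\cal B}\psi_z=-c_z$, Eqs.\ (\ref{2.9}) and (\ref{2.11}) give
\begin{equation}
\label{c.1}
|{\cal B}h|=\frac1\gamma\left|\int d{\bm c}'\,W^*({\bm c},{\bm c}')(c_z'-c_z)\right|\leq C_1V,
\end{equation}
with some constant $C_1$. Also, $|V(c')-V(c)|\leq|{\bm c}'-{\bm c}|/V(c)$. The integral term of ${\cal B}V$ is therefore bounded, and
\begin{equation}
\label{c.2}
{\cal B}V\leq C-\frac{\gamma}{2}V .
\end{equation}

First it will be checked that $h$ is locally bounded. Along almost every ray from the origin,
\begin{equation}
\label{c.3}
\gamma c\frac{\partial h}{\partial c}+\nu^*h=\int d{\bm c}'\,W^*({\bm c},{\bm c}')h({\bm c}')-{\cal B}h .
\end{equation}
For ${\bm c}$ in a bounded set, $W^*$ is at most a constant times $|{\bm c}'-{\bm c}|^{2-d}\phi(c')$. This singularity is square integrable for $d\leq3$, so the right hand side is locally bounded by the Schwarz inequality. As $\nu^*$ is continuous and positive, integration from $c=0$ provides a locally bounded solution of Eq.\ (\ref{c.3}). Any other solution differs from it by a multiple of $\exp\int_c^1dc_1\,\nu^*(c_1)/(\gamma c_1)$. Equation (\ref{2.7}) gives $\nu^*(0)=\nu(0)+\gamma d$, so this function diverges faster than $c^{-d}$ at the origin. It is excluded by $\|h\|_+<\infty$.

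Now choose $K$ such that ${\cal B}V\leq-\gamma V/4$ for $c\geq K$, and then $M\geq4C_1/\gamma$ such that $|h|\leq MV$ for $c\leq K$. For either sign, $w=\pm h-MV$ satisfies $w\leq0$ for $c\leq K$, and ${\cal B}w\geq0$ for $c\geq K$. Its positive part $w_+$ belongs to ${\cal X}$, and wherever $w>0$ it is ${\cal B}w_+\geq{\cal B}w\geq0$. Then ${\cal E}(w_+)=-\langle w_+{\cal B}w_+\rangle\leq0$, so that $w_+$ is constant. It vanishes for $c\leq K$, and hence everywhere. Thus $|h|\leq MV$, which is Eq.\ (\ref{3.7}).

\section{The extrapolation length}
\label{aD}
The argument adapts the energy method for the Milne problem \cite{BSyS84,BCyN86}. Let $\varepsilon=e^{-\kappa L/2}$, with the value of $\kappa$ in Eq.\ (\ref{4.12}), and let $L$ be large. Consider a steady solution $w$ on $0\leq z\leq L$, with $|w|\leq C$ and $w(0,{\bm c})=0$ for $c_z>0$. Suppose that it differs from some $u_{a,b}$, with $|a|\leq C$, by at most $C\varepsilon$ in the norm of Eq.\ (\ref{4.12}) at $z=L/2$. It will be shown that
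\begin{equation}
\label{d.1}
|b|\leq CL\,\omega^{1/2},\qquad \omega\equiv|a|+\varepsilon .
\end{equation}

There is a point $z_1$ with $|z_1-L/2|<1$ at which $\|w(z_1)-b_1\|_+\leq C\omega$, where $b_1=az_1+b$. In particular $|b_1|\leq C$, and $|\langle c_zw^2\rangle|=|\langle c_z(w^2-b_1^2)\rangle|\leq C\omega$ at $z_1$. Both $w$ and $w^2$ have bounded derivatives along the characteristics. The following balance equations therefore hold up to the boundary:
\begin{equation}
\label{d.2}
\frac{d}{dz}\langle c_zw^2\rangle=-2{\cal E}(w),\qquad \frac{d}{dz}\langle c_z^2w\rangle=\left\langle(w-\langle w\rangle){\cal B}^+c_z\right\rangle .
\end{equation}
Integration of the first one, using the boundary condition, gives
\begin{equation}
\label{d.3}
\langle|c_z|w^2\rangle_{z=0}+2\int_0^{z_1}dz\,{\cal E}(w)\leq C\omega .
\end{equation}
The right hand side of the second one is bounded by $C{\cal E}(w)^{1/2}$, by Eq.\ (\ref{2.13}). Integrating it and using Eq.\ (\ref{d.3}) and the Schwarz inequality, it is found that $|\langle c_z^2w\rangle|\leq C(L\omega)^{1/2}$ at $z_1$. But at this point $\langle c_z^2w\rangle=b_1/2+O(\omega)$. Since $|b|\leq|b_1|+|a|L$, Eq.\ (\ref{d.1}) follows.

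Let $a_L$ and $b_L$ be the coefficients that Eq.\ (\ref{4.12}) associates with $U_L$. It is $|a_L|\leq\langle|c_z|\rangle/D$. The symmetry $U_L(L-z,-{\bm c})=1-U_L(z,{\bm c})$ implies that the mean density in the central layer is $1/2$, so that
\begin{equation}
\label{d.4}
a_LL+2b_L=1+O(\varepsilon).
\end{equation}
Combining this with Eq.\ (\ref{d.1}) for $w=U_L$ gives $|a_L|\geq1/(CL^2)$. Next, for $L\leq L'\leq L+1$, apply Eq.\ (\ref{d.1}) to $w=a_{L'}U_L-a_LU_{L'}$. This solution has $a=0$ and $b=a_{L'}b_L-a_Lb_{L'}$, and therefore
\begin{equation}
\label{d.5}
\left|\frac{b_L}{a_L}-\frac{b_{L'}}{a_{L'}}\right|\leq CL^5e^{-\kappa L/4}.
\end{equation}
The right hand side is summable over unit increments of $L$. Hence $b_L/a_L$ has a limit $z_0$, and $b_L/a_L=z_0+O(e^{-\kappa L/5})$. Substitution into Eq.\ (\ref{d.4}) gives $a_L=(L+2z_0)^{-1}+O(e^{-\kappa L/5})$. Equations (\ref{5.3}) and (\ref{5.4}) now follow from Eq.\ (\ref{5.2}), with a smaller value of $\kappa$.

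\begin{thebibliography}{99}

\bibitem{Go03} I. Goldhirsch, ``Rapid granular flows,'' Annu. Rev. Fluid Mech. {\bf 35}, 267 (2003).

\bibitem{ByP04} N.V. Brilliantov and T. P\"{o}schel, {\em Kinetic Theory of Granular Gases} (Oxford University Press, Oxford, 2004).

\bibitem{BRCyG00} J.J. Brey, M.J. Ruiz-Montero, D. Cubero, and R. Garc\'{\i}a-Rojo, ``Self-diffusion in freely evolving granular gases,'' Phys. Fluids {\bf 12}, 876 (2000).

\bibitem{GyM04} V. Garz\'o and J.M. Montanero, ``Diffusion of impurities in a granular gas,'' Phys. Rev. E {\bf 69}, 021301 (2004).

\bibitem{DByL02} J.W. Dufty, J.J. Brey, and J. Lutsko, ``Diffusion in a granular fluid. I. Theory,'' Phys. Rev. E {\bf 65}, 051303 (2002).

\bibitem{YGyG26} S.B. Yuste, R. G\'omez Gonz\'alez, and V. Garz\'o, ``Particles, trajectories, and diffusion: Random walks in cooling granular gases,'' Phys. Rev. E {\bf 113}, 015420 (2026).

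\bibitem{ByR13b} J.J. Brey and M.J. Ruiz-Montero, ``Uniform self-diffusion in a granular gas,'' arXiv:1311.5139 (2013).

\bibitem{ByR13a} J.J. Brey and M.J. Ruiz-Montero, ``Steady self-diffusion in classical gases,'' EPL {\bf 103}, 30010 (2013).

\bibitem{CyZ67} K.M. Case and P.F. Zweifel, {\em Linear Transport Theory} (Addison-Wesley, Reading, 1967).

\bibitem{BSyS84} C. Bardos, R. Santos, and R. Sentis, ``Diffusion approximation and computation of the critical size,'' Trans. Amer. Math. Soc. {\bf 284}, 617 (1984).

\bibitem{BCyN86} C. Bardos, R.E. Caflisch, and B. Nicolaenko, ``The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas,'' Commun. Pure Appl. Math. {\bf 39}, 323 (1986).

\bibitem{Ga26} L. Gavassino, ``Exact resummation of hydrodynamics for arbitrary elastic scattering integral,'' arXiv:2610.05930 (2026).

\bibitem{In26} ``Instability estimates for kinetic inverse problems,'' arXiv:2612.36137 (2026), Sec.\ 6.2.

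\bibitem{LMyT08} B. Lods, C. Mouhot, and G. Toscani, ``Relaxation rate, diffusion approximation and Fick's law for inelastic scattering Boltzmann models,'' Kinet. Relat. Models {\bf 1}, 223 (2008).

\bibitem{DGyP00} P. Degond, T. Goudon, and F. Poupaud, ``Diffusion limit for nonhomogeneous and non-micro-reversible processes,'' Indiana Univ. Math. J. {\bf 49}, 1175 (2000).

\bibitem{MyM06} S. Mischler and C. Mouhot, ``Cooling process for inelastic Boltzmann equations for hard spheres, Part II: Self-similar solutions and tail behavior,'' J. Stat. Phys. {\bf 124}, 703 (2006).

\bibitem{GSyM07} V. Garz\'o, A. Santos, and J.M. Montanero, ``Modified Sonine approximation for the Navier-Stokes transport coefficients of a granular gas,'' Physica A {\bf 376}, 94 (2007).

\bibitem{EyW77} J.J. Erpenbeck and W.W. Wood, ``Molecular dynamics techniques for hard-core systems,'' in {\em Statistical Mechanics, Pt. B}, edited by B.J. Berne (Plenum Press, New York, 1977).

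\bibitem{GyZ93} I. Goldhirsch and G. Zanetti, ``Clustering instability in dissipative gases,'' Phys. Rev. Lett. {\bf 70}, 1619 (1993).

\bibitem{EyP97} S.E. Esipov and T. P\"{o}schel, ``The granular phase diagram,'' J. Stat. Phys. {\bf 86}, 1385 (1997).

\bibitem{vNyE98} T.P.C. van Noije and M.H. Ernst, ``Velocity distributions in homogeneous granular fluids: the free and the heated case,'' Granular Matter {\bf 1}, 57 (1998).

\bibitem{MyT93} S.P. Meyn and R.L. Tweedie, ``Stability of Markovian processes III: Foster-Lyapunov criteria for continuous-time processes,'' Adv. Appl. Probab. {\bf 25}, 518 (1993).

\bibitem{Fr44} K.O. Friedrichs, ``The identity of weak and strong extensions of differential operators,'' Trans. Amer. Math. Soc. {\bf 55}, 132 (1944).

\end{thebibliography}
\end{document}
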